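\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\Cat}{\mathbf{DGCat}}
\newcommand{\one}{\mathbf 1}
\newcommand{\C}{\mathbb C}
\newcommand{\bs}{\backslash}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
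\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}

\title{Zero Weights and Generating Subgroups for Categorical Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the closed subgroups $K$ of a connected complex affine algebraic group $G$ for which every de Rham $G$-category is generated by its $K$-equivariant objects. They are those for which $K^\circ$ is solvable and every primitive ideal of $U(\fg)$ is the annihilator of a finitely generated $(\fg,K^\circ)$-module. We also give a necessary and sufficient condition for $\cD(G/K)$ to define a Morita equivalence between $\cD(G)$ and $\cD(K\bs G/K)$, and show that this property is strictly stronger. For reductive $K$, both properties hold exactly when the inclusion $K^\circ\to G$ is null-homotopic. In particular, categorical representations of a simply connected semisimple group obey a ``zero weight theorem'': $\cD(G)$ is Morita equivalent to $\cD(T\bs G/T)$, where $T$ is a maximal torus.
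\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generating subgroups}
One often studies a representation through the vectors fixed by a subgroup, together with the Hecke algebra that acts on them. This sees every irreducible representation only if the subgroup is small enough. For algebraic representations of a complex reductive group, the maximal unipotent subgroup $N$ is small enough, by the theory of highest weights. Duflo \cite{Du} proved an infinite dimensional counterpart: every primitive ideal of the enveloping algebra is the annihilator of a simple highest weight module. A maximal torus $T$ is in general too large, since many irreducible representations have no vector of weight zero. In this paper we decide which subgroups are small enough for categorical representations. For a simply connected semisimple group, $T$ turns out to be one of them.

Throughout, $G$ is a connected affine algebraic group over $\C$, $K$ is a closed subgroup with identity component $K^\circ$, and $U=U(\fg)$. A \emph{$G$-category} is a module for the monoidal DG category $\cD(G)$ of $\cD$-modules on $G$. Its invariants $\cC^K=\Fun_{\cD(G)}(\cD(G/K),\cC)$ carry an action of the Hecke category $\cD(K\bs G/K)$. We call $K$ \emph{generating} if every $G$-category $\cC$ is generated by the image of $\cC^K$, under colimits and the action of $\cD(G)$. We call $K$ a \emph{Morita subgroup} if $\cC\mapsto\cC^K$ is an equivalence between $\cD(G)$-modules and $\cD(K\bs G/K)$-modules. Morita subgroups are generating.

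Ben-Zvi, Gunningham and Orem \cite{BGO} proved that $N$ is a Morita subgroup of a reductive group, using the properness of the flag variety and the Springer sheaf. Their theorem has been adapted to $\ell$-adic sheaves \cite[Theorem 5.2.4]{GRV}, and has an analogue for weak actions in arbitrary characteristic \cite{ADR}. Gannon \cite{Gan} used it to classify nondegenerate $G$-categories. Dhillon and F{\ae}rgeman \cite{DF} related the vanishing of generalized Whittaker invariants to singular support. We know of no earlier treatment of a general subgroup, or of a maximal torus.

Our first result characterizes the generating subgroups of every $G$. Let $HC_G$ be the derived category of Harish-Chandra bimodules. A finite dimensional representation $W$ of $K$ defines a functor $-\otimes^L_{U(\fk)}W$ from $HC_G$ to the derived category of $(\fg,K)$-modules.

\begin{theorem}\label{thm:gen}
The following are equivalent.
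\begin{enumerate}
\item $K$ is generating.
\item For each nonzero $X\in HC_G$ there is a $W$ with $X\otimes^L_{U(\fk)}W\neq0$.
\item $K^\circ$ is solvable, and every primitive ideal of $U$ is the annihilator of a finitely generated $(\fg,K^\circ)$-module.
\end{enumerate}
If $G$ is reductive, they are also equivalent to:
\begin{enumerate}
\item[(4)] $K^\circ$ is solvable, and every maximal ideal of $U$ annihilates a nonzero $(\fg,K^\circ)$-module.
\end{enumerate}
\end{theorem}

For $K=N$, condition (3) follows from Duflo's theorem. For $GL_n$ and $SL_n$ the criterion becomes a condition on stabilizers in partial flag varieties (Corollary \ref{cor:A}). Morita subgroups are characterized by a uniform version of (2).

\begin{theorem}\label{thm:mor}
$K$ is a Morita subgroup if and only if there are a finite dimensional representation $W$ of $K$ and an integer $n$ such that every composite of $n$ morphisms in $HC_G$, each killed by $-\otimes^L_{U(\fk)}W$, is zero.
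\end{theorem}

For reductive subgroups the answer is topological.

\begin{theorem}\label{thm:tori}
Suppose $K^\circ$ is reductive. The following are equivalent.
\begin{enumerate}
\item $K$ is a Morita subgroup.
\item $K$ is generating.
\item $K^\circ$ is a torus and $\pi_1(K^\circ)\to\pi_1(G)$ is zero.
\item The inclusion $K^\circ\to G$ is null-homotopic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:par}
Let $G$ be semisimple and simply connected. For a parabolic $P=L\ltimes N_P$, let $K_P$ be the product of $N_P$ with a maximal torus of $[L,L]$. Then $\cD(G/K_P)$ defines a Morita equivalence between $\cD(G)$ and $\cD(K_P\bs G/K_P)$. In particular, $\cD(G)$ is Morita equivalent to $\cD(T\bs G/T)$.
\end{corollary}

The case $P=G$ is the zero weight theorem. The case of a Borel subgroup is the theorem of \cite{BGO}, which we use only for the parabolics $P\neq G$ in this corollary.

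It is natural to hope that every generating subgroup is a Morita subgroup. This is false, already in $SL_3$ (Proposition \ref{prop:ex}). Thus condition (3) of Theorem \ref{thm:gen} cannot replace the condition of Theorem \ref{thm:mor}. For a general solvable $K$, we have not reduced the latter to a statement about ideals of $U$.

The difference between the two notions is visible in abstract Morita theory. A finitely generated projective module over a ring is a generator when its trace ideal contains $1$. For a monoidal category $A$, the unit $\one$ may be built from the analogous ``matrix coefficients'' using arbitrary colimits, or using finitely many cones and retracts. Our main categorical tool matches these two possibilities with the two notions. Unlike the criterion of \cite{BGO}, it assumes no properness, and its conditions are necessary as well as sufficient.

\begin{theorem}\label{thm:abs}
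Let $A$ be a rigid monoidal category, and $M$ an $A$-module with a countable set of compact generators. Let $\cI\subset A$ be the localizing subcategory generated by the inner Homs $\uHom(m,x)$, for $m\in M$ compact and $x\in M$.
\begin{enumerate}
\item $\Fun_A(M,\cC)\neq0$ for every nonzero $A$-module $\cC$ if and only if $\one\in\cI$.
\item The following are equivalent.
\begin{enumerate}
\item $M$ defines a Morita equivalence between $A$ and $\End_A(M)$.
\item For some compact $m$, the unit lies in the thick subcategory generated by the objects $\uHom(m,x)$, $x\in M$.
\item For some compact $m$ and some $n$, every composite of $n$ morphisms in $A$, each killed by $-\otimes m$, is zero.
\end{enumerate}
When they hold, $m$ may be taken to be a finite sum of the given generators.
\end{enumerate}
\end{theorem}

Conditions (b) and (c) are noncommutative forms of Mathew's descendability \cite{Ma}. The use of compactness to prove their necessity follows an argument for commutative algebras in \cite{Sc}. We apply the theorem with $A=HC_G$, and verify its conditions by constructing injective Harish-Chandra bimodules out of $(\fg,K)$-modules.

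\section{Morita Theory over a Rigid Category}

\subsection{Conventions}
We work in the $\infty$-category $\Cat$ of presentable stable $\C$-linear categories and continuous functors \cite{HA,GR}. A stable subcategory is \emph{thick} if it is closed under retracts, and \emph{localizing} if it is closed under colimits. A monoidal category $A$ is \emph{rigid} if it is compactly generated, $\one$ is compact, and compact objects have left and right duals.

We use two facts about rigid $A$ \cite[Chapter 1, \S9]{GR}. A continuous right adjoint of an $A$-linear functor is $A$-linear. A compactly generated module $M$ is dualizable over $A$, so $\Fun_A(M,-)$ preserves colimits and commutes with tensoring by objects of $\Cat$. By the Barr--Beck--Lurie theorem, $M$ therefore defines a Morita equivalence if and only if $\Fun_A(M,-)$ is \emph{conservative}, meaning that it reflects equivalences of $A$-modules.

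\subsection{Inner Homs}
For compact $m\in M$, the functor $-\otimes m:A\to M$ has a continuous $A$-linear right adjoint $\uHom(m,-)$. Put $D_m=\uHom(m,m)$, and let $\iota_m:I_m\to\one$ be the fiber of the unit $\one\to D_m$. The unit of the adjunction at $b\in A$ is the map $b\to b\otimes D_m=\uHom(m,b\otimes m)$. Hence
\begin{equation}\label{eq:kill}
f:a\to b\text{ is killed by }-\otimes m\iff f\text{ factors through }b\otimes I_m\to b.
\end{equation}
In particular $\iota_m\otimes m=0$, and $m$ is a retract of $D_m\otimes m$.

For compact $b\in A$ we have $\uHom(m,x)\otimes b\simeq\uHom(b'\otimes m,x)$, where $b'$ is the appropriate dual of $b$. Together with $A$-linearity, this shows that $\cI$ is a two-sided ideal.

\section{Proof of Theorem \ref{thm:abs}}

Suppose $\one\in\cI$ and $\Fun_A(M,\cC)=0$. For $c\in\cC$, the $A$-linear functors $\uHom(m,-)\otimes c$ vanish. So $\cI\otimes c=0$, and $c=0$. Conversely, $\cI$ acts by zero on the module $A/\cI$. If $\phi:M\to A/\cI$ is $A$-linear and $m$ is compact, then $\phi(m)$ is a retract of $D_m\otimes\phi(m)=0$. Thus $\Fun_A(M,A/\cI)=0$. This proves (1).

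Part (2) follows from the next three lemmas. Call a compact object $m$ \emph{descendable} if $\iota_m^{\otimes n}:I_m^{\otimes n}\to\one$ is zero for some $n$.

\begin{lemma}
For a given compact $m$, each of \textup{(b)} and \textup{(c)} is equivalent to descendability.
\end{lemma}
\begin{proof}
Drop the subscript $m$. The map $\iota^{\otimes n}$ is the composite of the $n$ maps $I^{\otimes j}\otimes\iota$, each killed by $-\otimes m$. Conversely, by \eqref{eq:kill} and naturality, any composite of $n$ such maps with target $b$ factors through $b\otimes\iota^{\otimes n}$. This settles (c).

If $\iota^{\otimes n}=0$, then $\one$ is a retract of its cone. The cone is an iterated extension of the objects $I^{\otimes j}\otimes D=\uHom(m,I^{\otimes j}\otimes m)$, so (b) holds. Conversely, the objects $Z$ with $Z\otimes\iota^{\otimes n}=0$ for some $n$ form a thick subcategory. It contains $Z=\uHom(m,x)$, since $Z\to Z\otimes D$ is split by a triangle identity.
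\end{proof}

\begin{lemma}
If some $m$ is descendable, then $\Fun_A(M,-)$ is conservative.
\end{lemma}
\begin{proof}
The evaluation functor $e:\Fun_A(M,\cC)\to\cC$, $\phi\mapsto\phi(m)$, has the left adjoint $\ell(c)=\uHom(m,-)\otimes c$. The adjunction is natural in $\cC$, and $e\ell=D_m\otimes-$. The cone of $\iota_m^{\otimes n}$ is also an iterated extension of the objects $D_m\otimes I_m^{\otimes j}$. So the image of $e$ generates $\cC$ as a thick subcategory.

Let $F:\cC\to\cC'$ induce an equivalence on $\Fun_A(M,-)$. Then
\[
\Hom(c,e\phi)=\Hom(\ell c,\phi)\simeq\Hom(\ell Fc,F\phi)=\Hom(Fc,Fe\phi).
\]
Hence $F$ is fully faithful. Its essential image is thick and contains the image of $e$, so $F$ is an equivalence.
\end{proof}

\begin{lemma}
If \textup{(a)} holds, then some finite sum of generators is descendable.
\end{lemma}
\begin{proof}
List the generators as $m_1,m_2,\dots$, repeating each infinitely often. The objects $I_{(n)}=I_{m_1}\otimes\dots\otimes I_{m_n}$ form a tower, whose maps apply $\iota$ to the last factor. For $a\in A$ and an $A$-module $\cC$, let $[a,-]$ be the right adjoint of $a\otimes-$ on $\cC$; it need not be continuous. Call $\cC$ \emph{good} if $\colim_n[I_{(n)},c]=0$ for all $c\in\cC$.

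First, $M\otimes\cE$ is good for every $\cE\in\Cat$. For $x\in M$, let $r_x$ be the right adjoint of $x\boxtimes-:\cE\to M\otimes\cE$. As $m$ runs through the generators, the functors $r_m$ are continuous and jointly conservative. We have $r_m[I_{(n)},c]=r_{I_{(n)}\otimes m}(c)$, and the map $I_{(n+1)}\otimes m\to I_{(n)}\otimes m$ is zero whenever $m_{n+1}=m$. So $r_m$ kills the colimit.

Next, a colimit $\cC=\colim_i\cC_i$ of good modules is good. It is the limit of the $\cC_i$ along right adjoints \cite[\S5.5.3]{HTT}. The projections $r_i:\cC\to\cC_i$ commute with $[a,-]$, because their left adjoints are $A$-linear. So for $c,c'\in\cC$,
\[
\Map\big(\colim_n[I_{(n)},c],c'\big)=\lim_i\lim_n\Map\big([I_{(n)},r_ic],r_ic'\big)=*.
\]

Under (a), the free $\End_A(M)$-modules correspond to the modules $M\otimes\cE$. By the bar resolution, $A$ is a colimit of these, so $A$ is good. Since $\one$ is compact, $\colim_n\Hom(I_{(n)},\one)=0$. Hence $I_{(n)}\to\one$ is zero for some $n$. Put $m=m_1\oplus\dots\oplus m_n$. By \eqref{eq:kill}, $\iota_m$ factors through each $\iota_{m_j}$ with $j\le n$. Therefore $\iota_m^{\otimes n}=0$.
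\end{proof}

\section{Subgroups and Harish-Chandra Bimodules}

\subsection{$K$-invariants}
By a \emph{bimodule} we mean a right $U$-module $H$ with a compatible rational action of $G$. There is a unique commuting left action of $U$ for which $\fg$ acts through $G$ by commutators. Left and right finite generation are equivalent, and the subobjects of $U$ are its two-sided ideals. Bimodules form a locally noetherian Grothendieck category, with generators $V\otimes U$ for $V$ a finite dimensional representation of $G$. Its derived category $HC_G$ is rigid under $\otimes_U^L$.

For finitely generated $H$ we have $\RHom(H,H')=R\Gamma(G,\RHom_U(H,H'))$. So such $H$ are compact, and by Baer's criterion every bimodule has injective dimension at most $2\dim G$.

\begin{theorem}[{\cite{Ga}, \cite[Theorem 2.3.12]{Be}}]
Weak invariants give an equivalence between $G$-categories and $HC_G$-modules.
\end{theorem}

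This equivalence takes $\cD(G/K)$ to the derived category $M$ of $(\fg,K)$-modules, on which $HC_G$ acts by $\otimes^L_U$. Thus $\cC\mapsto\cC^K$ becomes $\Fun_{HC_G}(M,-)$. The category $M$ has countably many compact generators $m_W=U\otimes_{U(\fk)}W$, for $W$ an irreducible representation of $K$, and $X\otimes m_W=X\otimes^L_{U(\fk)}W$. \emph{Theorem \ref{thm:mor} is therefore a case of Theorem \ref{thm:abs}(2).}

If $\cC_0\subset\cC$ is the $G$-subcategory generated by $\cC^K$, then $(\cC/\cC_0)^K=0$, because invariants preserve colimits. So $K$ is generating if and only if $\cC^K\ne0$ for all $\cC\neq0$. By Theorem \ref{thm:abs}(1),
\begin{equation}\label{eq:trace}
K\text{ is generating}\iff U\in\cI.
\end{equation}

Write $\cL(y,x)\in HC_G$ for the inner Hom in the derived category of all left $U$-modules, so that $\RHom(X,\cL(y,x))=\RHom_U(X\otimes^L_Uy,x)$. The forgetful functor from $M$ has a right adjoint $\mathrm{Av}$, and
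\begin{equation}\label{eq:av}
\cL(m_W,x)=\uHom(m_W,\mathrm{Av}\,x).
\end{equation}

\subsection{Two obstructions}
The first obstruction is an algebraic form of a familiar fact: the de Rham cohomology of a compact simple group, twisted by the Cartan $3$-form, vanishes.

\begin{lemma}\label{lem:solv}
If $K^\circ$ is not solvable, there is a nonzero $X\in HC_G$ with $X\otimes M=0$.
\end{lemma}
\begin{proof}
The group $K$ has a connected closed subgroup with Lie algebra $\mathfrak{sl}_2$. Every $(\fg,K)$-module is equivariant for this subgroup, so we may assume it is $K$. Let $\omega(a,b,c)=\operatorname{tr}(a[b,c])$, with the trace taken in a faithful representation of $G$. This is a $G$-invariant $3$-cocycle on $\fg$, and $\omega|_\fk\neq0$.

Let $(\Lambda^\bullet\fg\otimes U,d)$ be the Koszul resolution of the trivial right module. Contraction with $\omega$ has cohomological degree $3$, squares to zero, and anticommutes with $d$. With $u$ of degree $-2$, put
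\[
X=\big(\Lambda^\bullet\fg\otimes U[u,u^{-1}],\ d+u\,(\omega\cap-)\big).
\]
This is a complex of bimodules. It is an increasing union of bounded above complexes of free right modules, so it computes derived tensor products. For a left module $y$, the filtration of $X\otimes_Uy$ by powers of $u$ is finite in each degree. Its spectral sequence starts from $H_\bullet(\fg,y)[u,u^{-1}]$, with differential $u\,(\omega\cap-)$.

For $y=U$ this page is $\C[u,u^{-1}]$, which lies in even degrees, so $X\neq0$. For $y=m_W$ with $W$ irreducible, Shapiro's lemma identifies it with $H_\bullet(\fk,W)[u,u^{-1}]$. This is zero if $W$ is nontrivial. If $W$ is trivial, the homology lies in degrees $0$ and $3$, and $\omega\cap-:H_3\to H_0$ is an isomorphism. In both cases $X\otimes m_W=0$.
\end{proof}

\begin{lemma}\label{lem:prim}
If a prime ideal $J$ is not the annihilator of any finitely generated $(\fg,K^\circ)$-module, there is a nonzero $X\in HC_G$ with $X\otimes M=0$.
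\end{lemma}
\begin{proof}
Let $Q$ be the Goldie ring of fractions of $R=U/J$. View $X=\cO(G)\otimes Q$ as a space of functions $G\to Q$. It is a bimodule, with $G$ acting by right translation and $(fr)(g)=f(g)\Ad_g(r)$.

The coaction extends to an $\cO(G)$-linear automorphism of $\cO(G)\otimes R$, which preserves $\cO(G)\otimes J'$ for every ideal $J'\subset R$. Now $Q$ is flat over $R$, and $QJ'=Q$ for $J'\neq0$. It follows that $X$ is flat over $R$, and $XJ'=X$ for $J'\ne0$.

The cohomology modules of $R\otimes^L_{U(\fk)}W$ are finitely generated $(\fg,K^\circ)$-modules. By hypothesis each is killed by a nonzero ideal of $R$. So $X\otimes m_W=X\otimes_R(R\otimes^L_{U(\fk)}W)=0$.
\end{proof}

\subsection{Injective bimodules}
In this subsection $K^\circ$ is solvable. Write $\fk=\fs\oplus\fv$, where $\fs$ is the Lie algebra of a maximal torus and $\fv$ that of the unipotent radical. The letter $\mu$ denotes the differential of a character of $K^\circ$; there are countably many of these.

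Let $\cB$ be the set of left ideals $\fb\subset U(\fk)$ such that $U(\fk)/\fb$ is finite dimensional, with all composition factors of the form $\C_\mu$. It is closed under finite intersections. For a bimodule $H$, let $c_\fb(H)$ be the largest subobject of $H$ contained in $H\fb$. We write $c_\mu$ when $\fb$ is the annihilator of $\C_\mu$.

The next lemma is an Artin--Rees property, proved by the classical Rees ring argument; compare \cite{SW}. The related fact that injective hulls of locally finite modules over a solvable Lie algebra are locally finite is due to Donkin and Dahlberg \cite{Do,Da}.

\begin{lemma}\label{lem:AR}
Let $H'\subset H$ be finitely generated modules over $U\otimes U(\fk)^{op}$. For each $\fa\in\cB$ there is $\fb\in\cB$ with $H'\cap H\fb\subset H'\fa$.
\end{lemma}
\begin{proof}
Replacing $\fa$ by the annihilator of $U(\fk)/\fa$, we may assume it is two-sided. Dividing by $H'\fa$, we may assume $H'\fa=0$.

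Let $\fj=\fv U(\fk)$. The Rees ring $\bigoplus\fj^pt^p$ is generated by $\fk$ and $\fv t$. These generate a finite dimensional Lie subalgebra of $\fk[t]$, as $\fv$ is a nilpotent ideal. So $U\otimes(\bigoplus\fj^pt^p)^{op}$ is a quotient of the enveloping algebra of a finite dimensional Lie algebra, and is noetherian. Hence the submodule $\bigoplus(H'\cap H\fj^p)t^p$ of $\bigoplus H\fj^pt^p$ is finitely generated. A power of $\fj$ lies in $\fa$ and kills $H'$, so $H'\cap H\fj^p=0$ for large $p$. We may therefore assume $H\fj^p=0$.

Now $H$ is finitely generated over $U\otimes U(\fs)$, in which $U(\fs)$ is central. The same argument for $\fm=\fa\cap U(\fs)$, using Hilbert's basis theorem, gives $H'\cap H\fm^q=0$ for large $q$. Take $\fb=\fj^p+U(\fk)\fm^q$. Then $H\fb=H\fm^q$. The quotient $U(\fk)/\fb$ is finite dimensional, $\fv$ acts nilpotently on it, and its generalized $\fs$-weights are integral. So $\fb\in\cB$.
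\end{proof}

\begin{proposition}\label{prop:inj}
Let $H$ be a finitely generated bimodule with $c_\fa(H)=0$ for some $\fa\in\cB$. Then the injective hull of $H$ lies in $\cI$.
\end{proposition}
\begin{proof}
Embed $H/H\fa$ in an injective left $U$-module $x$, and put
\[
Z=\colim_{\fb\in\cB}\cL(U/U\fb,x).
\]
Each $U/U\fb$ is a finite extension of modules $U\otimes_{U(\fk)}\C_\mu$. Such a module is a summand of $m_W$, where $W$ is induced from $K^\circ$ to $K$. So $Z\in\cI$ by \eqref{eq:av}.

For a finitely generated $U\otimes U(\fk)^{op}$-module $F$, put $\Phi(F)=\colim_\fb\Hom_U(F/F\fb,x)$. This is a subspace of $\Hom_U(F,x)$. The functor $\Phi$ is exact, by Lemma \ref{lem:AR} and the injectivity of $x$. Let $H_1$ be any finitely generated bimodule, and resolve it by finitely generated free $U\otimes U(\fk)^{op}$-modules $F_\bullet$. Since $H_1$ is compact,
\[
\RHom(H_1,Z)=\colim_\fb\RHom_U\big(H_1\otimes^L_{U(\fk)}U(\fk)/\fb,\ x\big)=\Phi(F_\bullet)=\Phi(H_1).
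\]
This lies in degree $0$. Take $H_1=V^*\otimes U$ and pass to the colimit over finite dimensional subrepresentations $V\subset\cO(G)$. This computes the underlying complex of $Z$, so $Z$ lies in degree $0$. By Baer's criterion $Z$ is an injective bimodule.

The map $H\to H/H\fa\subset x$ is an element of $\Phi(H)$, and defines a morphism $H\to Z$. Its kernel is contained in $H\fa$, and so is zero. Hence the injective hull of $H$ is a summand of $Z$.
\end{proof}

To apply this we must pass from primitive ideals to prime ideals, and from prime ideals to bimodules. We use the theorem of Dixmier and Moeglin \cite{Di,Mo} that a prime ideal $J$ is primitive if and only if the Goldie ring of fractions of $U/J$ has center $\C$. The counting argument below also goes back to Dixmier.

\begin{lemma}\label{lem:primes}
Assume condition \textup{(3)} of Theorem \ref{thm:gen}. For every prime ideal $J$ there is a $\mu$ with $c_\mu(U/J)=0$.
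\end{lemma}
\begin{proof}
For $R=U/J$, the ideal $c_\mu(R)$ is the annihilator of $R\otimes_{U(\fk)}\C_\mu$. A finitely generated $(\fg,K^\circ)$-module killed by $J$ is a finite extension of quotients of such modules. If it is faithful over $R$, then so is one of them, as $R$ is prime. So the claim holds for primitive $J$.

Suppose the claim fails, and let $J$ be maximal among the counterexamples. The ideals $c_\mu(R)$ are all nonzero, and by maximality every nonzero prime of $R$ contains one of them. Every nonzero ideal of $R$ contains a product of nonzero primes. So it contains one of the countably many finite products of the $c_\mu(R)$, each of which is nonzero.

Let $z\notin\C$ be central in the Goldie ring of $R$. The center is a field, so the elements $(z-\lambda)^{-1}$, $\lambda\in\C$, are linearly independent. The sets $\{r\in R:r(z-\lambda)^{-1}\in R\}$ are nonzero ideals. Uncountably many of them therefore contain a common element $r\neq0$. This produces uncountably many linearly independent elements $r(z-\lambda)^{-1}$ of $R$, which has countable dimension. Hence the center is $\C$, and $J$ is primitive. This is a contradiction.
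\end{proof}

\begin{lemma}\label{lem:sub}
Every nonzero bimodule has a nonzero subobject that embeds in $V\otimes U/J$, for some prime ideal $J$ and some finite dimensional representation $V$ of $G$.
\end{lemma}
\begin{proof}
Among nonzero finitely generated subobjects, choose $H$ with maximal right annihilator $J$. Then $J$ is prime. The torsion submodule of the right $R=U/J$-module $H$ is $G$-stable. It is finitely generated on the left, so a single regular element of $R$ kills it. By maximality it is zero.

A finitely generated torsion-free module over a prime noetherian ring embeds in a free module of finite rank \cite[Chapter 7]{GW}. The coordinates of such an embedding of $H$ lie in a finite dimensional subrepresentation $V^*$ of the rational $G$-module $\Hom_R(H,R)$. The resulting morphism $H\to V\otimes R$ is injective.
\end{proof}

Call a finitely generated bimodule $H$ \emph{divisible} if $H=H\fb$ for all $\fb\in\cB$. Equivalently, $H\otimes_{U(\fk)}\C_\mu=0$ for all $\mu$. This property passes to quotients, and to tensor products on either side with finite dimensional representations of $G$. It passes to subobjects by Lemma \ref{lem:AR}. For an ideal $J$, the bimodule $U/J$ is divisible exactly when $J$ annihilates no nonzero $(\fg,K^\circ)$-module.

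\subsection{Proof of Theorem \ref{thm:gen}}
(1)$\Rightarrow$(2). If $X\otimes m_W=0$ for all $W$, then $X\otimes\uHom(m,x)=\uHom(m,X\otimes x)=0$ for all $m$ and $x$. So $X\otimes\cI=0$, and $X=0$ by \eqref{eq:trace}.

(2)$\Rightarrow$(3). This follows from Lemmas \ref{lem:solv} and \ref{lem:prim}.

(3)$\Rightarrow$(1). Let $E$ be an indecomposable injective bimodule. By Lemma \ref{lem:sub}, it is the injective hull of some $H\subset V\otimes U/J$ with $J$ prime. By Lemma \ref{lem:primes}, $c_\mu(U/J)=0$ for some $\mu$. Contracting $c_\mu(H)$ with $V^*$ gives a subobject of $c_\mu(U/J)$, so $c_\mu(H)=0$. Thus $E\in\cI$ by Proposition \ref{prop:inj}. In a locally noetherian category every injective is a direct sum of indecomposable ones, so $\cI$ contains all injective bimodules. Since $U$ has a finite injective resolution, $U\in\cI$.

(3)$\Rightarrow$(4) holds because maximal ideals are primitive.

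(4)$\Rightarrow$(3) for reductive $G$. Let $R=U/J$ with $J$ primitive. Then $R$ has finite length as a bimodule \cite{Ja}, so there is a smallest ideal $H$ among the $c_\fb(R)$. It lies in every $R\fb$, so it is divisible by Lemma \ref{lem:AR}.

Suppose $H\ne0$, and let $V\subset H$ be a finite dimensional $G$-stable generating subspace. Since $R$ is prime, $r\mapsto(v\mapsto vr)$ embeds $R$ in $V^*\otimes H$. Then $R$ is divisible, and so is its quotient by a maximal ideal. This contradicts (4).

Hence $R/R\fb$ is faithful over $R$ for some $\fb$. It is a finite extension of quotients of modules $R\otimes_{U(\fk)}\C_\mu$, so one of these is faithful. \qed

\section{Tori}

\subsection{Koszul homology}
In this subsection $G$ is simple and simply connected, and $K=T$ is a maximal torus. Fix a basis $h_1,\dots,h_r$ of $\ft$. For a weight $\mu$, put $x_i=h_i-\mu(h_i)$, and define ideals
\[
\fm_\mu=(x_1,\dots,x_r),\qquad\fb_\mu=(x_1^2,\dots,x_r^2)
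\]
of $U(\ft)$. The $x_i$ act on bimodules from the right.

\begin{lemma}\label{lem:kos}
Let $H$ be a finitely generated bimodule.
\begin{enumerate}
\item For $j\le r$ and $e_i\geq1$, the Koszul homology of $x_1^{e_1},\dots,x_j^{e_j}$ on $H$ is finite dimensional in positive degrees.
\item If $H=H\fm_\mu$, then $H$ is finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $O$ be a nonzero coadjoint orbit. We first show that the fibers of the moment map $O\to\ft^*$ have dimension at most $\dim O-r$. Stratify $O$ by the identity component $S$ of the stabilizer in $T$; finitely many $S$ occur. A component $Y$ of a stratum is open in the fixed locus $O^S$, and so is a $T$-stable symplectic submanifold. The moment map therefore has constant rank $r-\dim S$ on $Y$.

Since $O$ is connected and spans $\fg^*$, no nontrivial subtorus of $S$ acts trivially on the tangent space to $O$ at a point of $Y$. So the weights of $S$ on the normal space span $\fs^*$, and $\dim Y\le\dim O-\dim S$. The bound follows.

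Let $\ft_j$ be the span of $h_1,\dots,h_j$. The bound gives $\dim(O\cap\ft_j^\perp)\le\dim O-j$. So the fibers of the action map $a:G\times\ft_j^\perp\to\fg^*$ over nonzero points have dimension at most $\dim G-j$. The source and target are smooth, so $a$ is flat over $\fg^*\setminus0$.

Choose a $G$-stable good filtration on $H$. Then $\cF=\gr H$ is a $G$-equivariant coherent sheaf on $\fg^*$. By equivariance, the Koszul complex of $h_1,\dots,h_j$ on $\cF$, tensored with $\cO(G)$, computes $La^*\cF$. So its higher homology is supported at $0$, and is finite dimensional. The same holds for powers of the $h_i$, whose Koszul complex is an iterated extension of this one. The spectral sequence of the filtration now gives (1).

If $H=H\fm_\mu$, then in this spectral sequence $\cF|_{\ft^\perp}$ is exhausted by differentials from a finite dimensional term. So it is finite dimensional. But if $H$ is infinite dimensional, the support of $\cF$ is a nonzero closed $G$-stable cone. By the Borel fixed point theorem it contains the highest root line, which lies in $\ft^\perp$. This proves (2).
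\end{proof}

The next proposition is a uniform version of Lemma \ref{lem:AR}. The induction in its proof is familiar from the theory of Buchsbaum modules.

\begin{proposition}\label{prop:unif}
There is a single $\fb\in\cB$ such that $c_\fb(H)=0$ for every bimodule $H$.
\end{proposition}
\begin{proof}
Let $H'\subset H$ be finitely generated bimodules. We show by induction on $j$ that
\begin{equation}\label{eq:unif}
H'\cap H(x_1^2,\dots,x_j^2)\subset H'(x_1,\dots,x_j).
\end{equation}
Put $F=H/(H'+H(x_1^2,\dots,x_{j-1}^2))$. The kernel of $x_j^2$ on $F$ is a quotient of the first Koszul homology of $x_1^2,\dots,x_j^2$ on $H/H'$. So it is a finite dimensional left $\fg$-module with a compatible action of $T$. The right action of $\ft$ on it is the difference of the left action and the derivative of the $T$-action. These commute and are both semisimple. Hence $x_j$ acts semisimply on this kernel, and so kills it.

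Now let $v=\sum_{i\le j}v_ix_i^2\in H'$. The image of $v_j$ in $F$ is killed by $x_j^2$, hence by $x_j$. So $v_jx_j\in v'+H(x_1^2,\dots,x_{j-1}^2)$ for some $v'\in H'$. Then $v-v'x_j$ lies in $H'\cap H(x_1^2,\dots,x_{j-1}^2)$, and \eqref{eq:unif} follows by induction.

Let $\Omega$ be the finite set consisting of zero and the minuscule dominant weights. Every irreducible finite dimensional $\fg$-module has a weight in $\Omega$. As $G$ is simply connected, $\fb=\bigcap_{\mu\in\Omega}\fb_\mu$ belongs to $\cB$. If $H'\subset H\fb$, then \eqref{eq:unif} gives $H'=H'\fm_\mu$ for all $\mu\in\Omega$. By Lemma \ref{lem:kos}(2), $H'$ is finite dimensional. Its dual has no weight in $\Omega$, so $H'=0$.

Finally, let $H$ be arbitrary. A finitely generated subobject of $H$ that lies in $H\fb$ already lies in $H_1\fb$ for some finitely generated $H_1\subset H$. So it is zero.
\end{proof}

\subsection{Categorical Zero Weight Theorem}
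Recall that $K$ is a Morita subgroup exactly when $(-)^K$ is conservative. If $K'$ is normal in $K$, then $\cC^K=(\cC^{K'})^{K/K'}$. In particular, a normal subgroup of a Morita subgroup is a Morita subgroup.

\begin{theorem}\label{thm:zero}
A maximal torus of a simply connected semisimple group is a Morita subgroup.
\end{theorem}
\begin{proof}
Taking invariants one factor at a time, we may assume $G$ is simple. Take $\fb$ and $\Omega$ as in Proposition \ref{prop:unif}. Put $y=U/U\fb$ and $m=\bigoplus_{\mu\in\Omega}m_{\C_\mu}$.

Let $E$ be an injective bimodule, and $x=E/E\fb$. The functor $-\otimes^L_Uy$ is right t-exact, so $\cL(y,x)$ lies in degrees $\geq0$. The natural map $E\otimes^L_Uy\to x$ corresponds to a map $E\to\cL(y,x)$. Its kernel on $H^0$ is $c_\fb(E)=0$. Since $E$ is injective, it is a retract of $\cL(y,x)$.

The module $y$ is a finite extension of summands of $m$. By \eqref{eq:av}, $E$ therefore lies in the thick subcategory generated by the image of $\uHom(m,-)$. So does $U$, which has a finite injective resolution. This is condition (b) of Theorem \ref{thm:abs}.
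\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
Choose a Levi factor $L$ of $G$ containing $K^\circ$. If $K^\circ$ is a torus, choose also a maximal torus $T$ of $L$ containing it. Then $\pi_1(G)=X_*(T)/\Lambda$, where $\Lambda$ is the coroot lattice of $L$. So (3) says that $K^\circ$ is a torus with $X_*(K^\circ)\subset\Lambda$. The implication (1)$\Rightarrow$(2) was noted in the introduction.

(2)$\Rightarrow$(3). By Theorem \ref{thm:gen}, $K^\circ$ is solvable, so it is a torus. Suppose $X_*(K^\circ)\not\subset\Lambda$. Choose $\lambda\in\ft^*$ that is integral on $\Lambda$ but not on $X_*(K^\circ)$. There is a finite dimensional simple module for the Lie algebra of $L$ with extremal weight $\lambda$; inflate it to $\fg$. Its annihilator is primitive, and every module killed by that ideal is a sum of copies of it. None of these, other than zero, integrates to $K^\circ$. This contradicts Theorem \ref{thm:gen}.

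(3)$\Rightarrow$(1). Let $\widetilde G$ be the simply connected cover of $[L,L]$. The inclusion of $K^\circ$ in $G$ lifts to an embedding in a maximal torus of $\widetilde G$. So $K^\circ$ is a Morita subgroup of $\widetilde G$, by Theorem \ref{thm:zero}. Restricting $G$-categories to $\widetilde G$, we see that $(-)^{K^\circ}$ is conservative on them. Invariants for the finite group $K/K^\circ$ are conservative by \cite{Ga}. Hence so is $(-)^K$.

(3)$\Leftrightarrow$(4). Under (3), the inclusion is a pointwise product of null-homotopic cocharacters. Conversely, if $K^\circ$ is not a torus, it has a subgroup with Lie algebra $\mathfrak{sl}_2$. The bi-invariant form $\omega$ of Lemma \ref{lem:solv} restricts to a nonzero class in the third cohomology of that subgroup. So (4) forces $K^\circ$ to be a torus, and it clearly forces the map on $\pi_1$ to vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:par}]
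The group $N_P$ is normal in a maximal unipotent subgroup, so $(-)^{N_P}$ is conservative by \cite[Theorem 1.1]{BGO}. Its values are $[L,L]$-categories, and $[L,L]$ is simply connected. Now apply Theorem \ref{thm:zero}.
\end{proof}

\subsection{Subgroups in type $A$}
For reductive $\fg$ and a weight $\lambda$, there is a unique maximal ideal $J_\lambda$ whose central character is that of a module with highest weight $\lambda$ \cite{Ja}.

\begin{corollary}\label{cor:A}
Let $G$ be $GL_n$ or $SL_n$. Then $K$ is generating if and only if $K^\circ$ is solvable and every parabolic subgroup has a conjugate $P$ with $(K\cap P)^\circ\subset[P,P]$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:gen} we may assume $K$ is connected and solvable, and test condition (4). Let $P$ be a standard parabolic. Let $\lambda$ be a character of its Lie algebra that is nonintegral on every coroot outside the Levi. Then $\lambda+\rho$ is regular and dominant. Localization \cite{BB} identifies $U/J_\lambda$-modules with $\lambda$-twisted $\cD$-modules on $G/P$.

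A nonzero $K$-equivariant twisted $\cD$-module exists if and only if, for some $g\in G$, the character $\lambda$ is integral on the image of $(gKg^{-1}\cap P)^\circ$ in the torus $P/[P,P]$. In one direction, push forward a twisted local system from the corresponding orbit. In the other, take the fiber of a coherent equivariant submodule at a general point of its support. We may choose $\lambda$ nonintegral on every nontrivial subtorus, so the stated condition is necessary. If the condition holds, then $U/J_\lambda$ is not divisible for any such pair $(P,\lambda)$.

Now let $J$ be any maximal ideal. In type $A$, the integral roots of a weight are conjugate to the roots of a standard Levi. So $J=J_\nu$ with $\nu\in\lambda+X^*(T)$, for some pair $(P,\lambda)$ as above. Translation to a regular central character kills no nonzero module \cite{Ja}. Hence there is a finite dimensional representation $V$ of $G$ such that the kernel $J_1$ of the coproduct map $U\to\End(V)\otimes U/J$ lies in $J_\lambda$. If $U/J$ were divisible, then so would be $\End(V)\otimes U/J$, its subobject $U/J_1$, and the quotient $U/J_\lambda$. So $U/J$ is not divisible, and (4) holds.
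\end{proof}

\begin{proposition}\label{prop:ex}
The subgroup
\[
K=\left\{\begin{pmatrix}t^2&0&a\\0&t&b\\0&0&t^{-3}\end{pmatrix}\right\}\subset SL_3
\]
is generating, but is not a Morita subgroup.
\end{proposition}
\begin{proof}
The stabilizer in $K$ of the line $\langle e_1+e_2\rangle$ is unipotent. The stabilizer of the plane $\langle e_1+e_2,e_3\rangle$ preserves this line, because $K$ preserves $\langle e_1,e_2\rangle$. So it is also unipotent, as is the stabilizer of the resulting flag. By Corollary \ref{cor:A}, $K$ is generating.

Suppose $K$ is a Morita subgroup. Applying Theorem \ref{thm:mor} to identity morphisms gives a single $W$ with $X\otimes^L_{U(\fk)}W\neq0$ for all nonzero $X$. Take $X=\End(V_n)$, where $V_n=\mathrm{Sym}^n\C^3$. Dualizing, we get $\RHom_\fk(W,V_n)\neq0$ for every $n$. So some weight of $s=\operatorname{diag}(2,1,-3)$ on $W$ is also a weight of $s$ on $H^\bullet(\fv,V_n)$.

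Here $\fv$ is the nilradical of the parabolic with Levi $GL_2$. By Kostant's theorem \cite{Ko}, $H^\bullet(\fv,V_n)$ is the sum of the simple modules for that Levi with highest weights $(n,0,0)$, $(n,-1,1)$ and $(-1,-1,n+2)$. The weights of $s$ on these lie in $[n,2n]$, $[n-5,2n-4]$ and $\{-3n-9\}$, respectively. For large $n$, none of them is a weight of $W$. This is a contradiction.
\end{proof}

\end{document}
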